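\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BF}{\mathbb F}
\newcommand{\BG}{\mathbb G}
\newcommand{\BA}{\mathbb A}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}

\begin{document}

\title[Smooth BSDEs and mean field games without strong solutions]{Smooth forward-backward SDEs and mean field games with common noise that have no strong solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

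\begin{abstract}
We study backward stochastic differential equations whose driver depends on the past of the solution. We construct an uncountable family of such equations, driven by one Brownian motion, with deterministic coefficients that are bounded together with all their derivatives. There is a filtered probability space on which all of them are solvable. However, none is solvable in the Brownian filtration, or in any filtration generated by a process with independent increments, and at most countably many are solvable on any given separable space. It follows that a mean field game with common noise, quadratic Hamiltonian and smooth couplings may have no strong equilibrium. It also follows that global existence for drivers depending on the martingale part of a solution fails, even for bounded drivers, once an arbitrarily short delay is allowed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

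Let $(\Omega,\FF,P,\BF=(\FF_t)_{t\ge0})$ be a filtered probability space carrying a real $\BF$-Brownian motion $W$, and let
\[
f:[0,1]\times\R\times\R^l\to\R^l,\qquad g:\R^l\to\R^l
\]
be bounded and continuous. We are concerned with the backward stochastic differential equation (BSDE)
\begin{equation}\label{main}
Y_t=g(X_1)+\int_t^1f(r,W_r,X_r)\,dr-\int_t^1dM_r,\qquad X_t=\int_0^tY_r\,dr,\quad t\in[0,1],
\end{equation}
in which $Y$ is adapted and $M$ is a martingale. This is one of the simplest BSDEs whose driver depends on the past of the solution. It is also a fully coupled forward-backward system, and it is the equilibrium condition of a mean field game with common noise $W$.

Equations in a general filtration whose driver is a functional of the solution, such as
\begin{equation}\label{llq}
Y_t=\xi+\int_t^TF(r,Y_r,M)\,dr-\int_t^TdM_r,\quad t\in[0,T],
\end{equation}
were introduced by Liang, Lyons and Qian \cite{LLQ}; see also Cheridito and Nam \cite{CN}. In \cite{LLQ}, Lipschitz drivers are treated for small $T$, and arbitrary $T$ is reached under a locality assumption on the dependence on $M$. Klimsiak and Rzymowski \cite{KR} showed that locality is not needed. They obtained global solutions, in every filtration, under the condition
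\begin{equation}\label{tail}
E\int_t^T|F(r,y,M)-F(r,y,M')|^2\,dr\le\lambda E\int_t^Td[M-M']_r,\quad t\in[0,T],
\end{equation}
and they proved a similar result for dependence on the path of $Y$. Condition \eqref{tail} lets the driver see the whole future of the solution, but nothing of its past.

When the past enters, existence can fail through resonance. The examples of Antonelli \cite{A} and of Delong and Imkeller \cite{DI} are of this kind. Their coefficients grow linearly, and no a priori bound is available. If $f$ and $g$ are bounded, then every solution of \eqref{main} is bounded. Schauder's theorem then gives a solution when the noise is absent or takes finitely many values. In the Brownian filtration, the existence theorems for forward-backward systems need more: a short horizon \cite{A}, monotonicity \cite{HP}, non-degenerate noise in the forward equation \cite{MPY,D}, or conditions that keep a decoupling field Lipschitz \cite{MWZZ}. Otherwise compactness gives only \emph{weak} solutions, which live in a larger filtration. Buckdahn and Engelbert \cite{BE} found a BSDE with a weak solution and no strong one. Like the equation of Tsirelson \cite{T75} on which it is modelled, it has an irregular path-dependent coefficient.

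The same question is basic for mean field games \cite{LL} with common noise. Carmona, Delarue and Lacker \cite{CDL} proved that weak equilibria exist under general assumptions. They obtained \emph{strong} equilibria, adapted to the common noise, from uniqueness, which holds under monotonicity (see also \cite{CDLL,CD}). To our knowledge it has remained open whether smooth games without such structure always have a strong equilibrium.

The main result of this paper (Theorem \ref{thm:main}) shows that boundedness and smoothness do not give strong solutions, and that adding independent noise does not help. For $l=4$ we construct $g\in C_b^\infty$ and drivers $f_\alpha\in C_b^\infty$, indexed by $\alpha\in\{0,1\}^{\mathbb N}$, with the following properties.
\begin{enumerate}
\item[(a)] On a suitable filtered space, \eqref{main} is solvable for all bounded continuous data, in particular for every $(f_\alpha,g)$.
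\item[(b)] If $L^2(\Omega,\FF_1,P)$ is separable, then \eqref{main} with data $(f_\alpha,g)$ is solvable for at most countably many $\alpha$.
\item[(c)] If $\BF$ is generated by a process with independent increments, then \eqref{main} with data $(f_\alpha,g)$ is solvable for no $\alpha$.
\end{enumerate}
Part (a) is a compactness argument of a known type \cite{CDL}. The new assertions are (b) and (c). Part (c) covers the filtration of $W$, and its enlargements by an independent initial variable and countably many independent Brownian motions and Poisson measures. This is a stronger obstruction than in Tsirelson's equation, whose solution does generate a Brownian filtration \cite{ES99}. So general filtrations cannot be avoided even for \eqref{main} with smooth data, and by (b) no separable filtration serves for all such data.

We draw two consequences. First, (a)--(c) hold for a family of scalar equations \eqref{llq} with bounded drivers, which satisfy \eqref{tail} with the lower limit $t$ on the right replaced by $(t-\kappa)^+$. Here $\kappa>0$ is arbitrarily small (Theorem \ref{thm:delay}). Second, (a)--(c) hold for the equilibria of a family of mean field games with Hamiltonian $\frac12|p|^2$, smooth couplings, and additive idiosyncratic and common noise (Theorem \ref{thm:mfg}). These games have weak equilibria and no strong ones.

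The proof rests on a resonance. We choose the linear part of the equation so that it amplifies a perturbation at time $t$ by a factor $1/\tau(t)$, where $\tau$ is as flat at $t=0$ as we please. A smooth driver can then impose very rough dynamics on $Y$. Two components of $X$ record the last increment of $Y$, and the next increment is made to encode this record together with fresh noise. We use a polynomial code over a finite field, so that two solutions which differ at one step very probably differ at the next. Chains of this type go back to an example of Tsirelson in the theory of non-standard filtrations; see \cite{ES01,CL}. The two-copy argument for (c) is the cosiness method of \cite{T97,ES01}. The argument for (b) is in the spirit of Keisler and Sun \cite{KS}.

Section \ref{sec2} fixes the notation, and Section \ref{sec3} contains the construction of the data. In Section \ref{sec4} we show that every solution yields a solution of a discrete recursion, which we study in Section \ref{sec5}. The main result is proved in Section \ref{sec6}. Sections \ref{sec7} and \ref{sec8} treat drivers depending on the martingale part and mean field games.

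\section{Preliminaries}\label{sec2}

\subsection{Basic notation}
An $\BF$-Brownian motion is an adapted standard Brownian motion $W$ such that, for every $t$, the process $W_{t+\cdot}-W_t$ is independent of $\FF_t$. A \emph{basis} is a system $(\Omega,\FF,P,\BF,W)$ in which $\BF$ satisfies the usual conditions and $W$ is a real $\BF$-Brownian motion. We write $\MM^2_0(0,T;\R^l)$ for the space of c\`adl\`ag square integrable martingales on $[0,T]$ starting at zero.

The class $C_b^\infty$ consists of the smooth functions that are bounded together with all their derivatives. By $\|\cdot\|_{C^k(D)}$ we denote the largest supremum over $D$ of the derivatives of order at most $k$. We set
\[
\LL=\partial_t+\tfrac12\partial_w^2,\qquad \BA=\{0,1\}^{\mathbb N},\qquad\mathbb N=\{1,2,\dots\}.
\]

\subsection{Solutions and bases}

\begin{definition}
A solution of BSDE$(f,g)$ on a given basis is a triple $(X,Y,M)$ such that $Y$ is adapted and c\`adl\`ag, $M\in\MM^2_0(0,1;\R^l)$, and \eqref{main} holds.
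\end{definition}

Equivalently, $X=\int_0^\cdot Y_r\,dr$ and $Y$ is a c\`adl\`ag version of $E(\Theta_t(W,X)|\FF_t)$, where
\begin{equation}\label{Theta}
\Theta_t(w,x)=g(x_1)+\int_t^1f(r,w_r,x_r)\,dr
\end{equation}
for paths $w$ and $x$.

\begin{definition}
A basis is \emph{separable} if $L^2(\Omega,\FF_1,P)$ is separable. It \emph{has independent increments} if $\BF$ is the usual augmentation of the natural filtration of a c\`adl\`ag $\R^{\mathbb N}$-valued process $L$ such that $L_t-L_s$ is independent of $\sigma(L_r:r\le s)$ for all $s<t$.
\end{definition}

In the second definition the law of $L_0$ is arbitrary, and $W$ may be any $\BF$-Brownian motion.

\section{Construction of the data}\label{sec3}

For $k\ge1$ put
\[
t_k=2^{1-k},\qquad I_k=[t_{k+1},t_k],\qquad I_k^-=[t_{k+1},\tfrac34t_k],\qquad I_k^+=[\tfrac34t_k,t_k].
\]
Thus time runs in the direction of decreasing $k$. Choose primes $q_k$ with $2^{k+10}<q_k<2^{k+11}$. None of the choices made below depends on $\alpha\in\BA$.

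\subsection{The code}
Fix $k$ and write $q=q_k$. The objects $p,\sigma,\varepsilon,z,\chi$ introduced here depend on $k$, which we omit from the notation.

There are at most $2(64q^2+1)\le q^3$ pairs $(a,n)\in\{0,1\}\times\Z$ with $|n|\le2q_{k+1}^2$. Assign to them distinct polynomials $p_{a,n}$ of degree at most $2$ over the field $\Z/q\Z$, which we identify with $\{0,\dots,q-1\}$. Two of these polynomials agree at no more than two points. For $|n|>2q_{k+1}^2$ put $p_{a,n}=0$.

Let $h:\R\to[0,1]$ be smooth, with $h=0$ on $(-\infty,0]$ and $h=1$ on $[1,\infty)$. For $z\in\{0,\dots,q-1\}$, $n\in\Z$ and $y\in[n,n+1]$ set
\[
\sigma_{a,z}(y)=p_{a,n}(z)+\big(p_{a,n+1}(z)-p_{a,n}(z)\big)\,h\big(2q(y-n-\tfrac14)-z\big).
\]
Then $\sigma_{a,z}\in C_b^\infty(\R)$ takes values in $[0,q-1]$, and
\begin{enumerate}
\item[(C1)] $\sigma_{a,z}(y)=p_{a,n}(z)$ if $n\in\Z$ and $|y-n|\le\frac14$;
\item[(C2)] for given $a$ and $y$, there is at most one $z$ with $\sigma_{a,z}(y)\notin\Z$.
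\end{enumerate}

For $u\in\R$ let $j\in\{0,\dots,2q-1\}$ be the residue of $\lfloor2qu\rfloor$ modulo $2q$. Put $(\varepsilon(u),z(u))=(1,j)$ if $j<q$, and $(\varepsilon(u),z(u))=(-1,j-q)$ otherwise. Let $\chi:\R\to[0,1]$ be smooth and $\frac1{2q}$-periodic, vanishing near the multiples of $\frac1{2q}$, and such that $\{u\in[0,1):\chi(u)\ne1\}$ has measure at most $1/q$. Define
\begin{equation}\label{K}
K_{k,a}(u,y)=\chi(u)\,\varepsilon(u)\,\big(q\,(z(u)+1)+\sigma_{a,z(u)}(y)\big).
\end{equation}
Then $K_{k,a}\in C_b^\infty(\R^2)$ and $|K_{k,a}|\le2q^2$. Since $K_{k,a}(u+\frac12,y)=-K_{k,a}(u,y)$, this function is $1$-periodic in $u$ with mean zero. We shall also use:
\begin{enumerate}
\item[(C3)] for $\varepsilon=\pm1$ and $z,c\in\{0,\dots,q-1\}$, the integer $\varepsilon(q(z+1)+c)$ determines $(\varepsilon,z,c)$.
\end{enumerate}

\subsection{Smoothing in time}
Let $G$ be a standard normal variable. Choose $\lambda_k>0$ so small that
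\begin{enumerate}
\item[(C4)] for all $w\in\R$ and $v\ge t_k/8$, the density of $(w+\sqrt vG)/\lambda_k$ modulo $1$ differs from $1$ by at most $1/(32q_k^2)$.
\end{enumerate}
For $t\in I_k$ set
\[
H_{k,a}(t,w,y)=EK_{k,a}\big((w+\sqrt{t_k-t}\,G)/\lambda_k,\,y\big).
\]
Then $H_{k,a}\in C_b^\infty(I_k\times\R^2)$, $\LL H_{k,a}=0$ and $|H_{k,a}|\le2q_k^2$. By (C4) and the mean zero property,
\begin{equation}\label{Hsmall}
|H_{k,a}(t,w,y)|\le\tfrac1{16},\qquad t\le\tfrac78t_k.
\end{equation}

Let $\Lambda_k=\max_a\|\partial_uK_{k,a}\|_\infty/\lambda_k$. Choose $\zeta_k\in(0,t_k/8)$ so small that, for a Brownian motion $W$, the event
\[
O_k=\Big\{\Lambda_k\Big(\sqrt{\zeta_k}+\sup_{t_k-\zeta_k\le t\le t_k}|W_t-W_{t_k}|\Big)\le\tfrac1{16}\Big\}
\]
has probability at least $1-1/q_k$. Let $\theta_k$ be a smooth function with compact support in the interior of $I_k^+$ which increases from $0$ to $1$ on $[\frac34t_k,\frac78t_k]$, equals $1$ on $[\frac78t_k,t_k-\zeta_k]$, and then decreases to $0$. In particular $\int|\theta_k'|\,dt=2$.

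On $O_k$ we have $|H_{k,a}(t,W_t,y)-K_{k,a}(W_{t_k}/\lambda_k,y)|\le\frac1{16}$ for $t\in[t_k-\zeta_k,t_k]$. Together with \eqref{Hsmall} this gives, on $O_k$ and for all $a$ and $y$,
\begin{equation}\label{kick}
\Big|-\int_{I_k}\theta_k'(t)H_{k,a}(t,W_t,y)\,dt-K_{k,a}(W_{t_k}/\lambda_k,y)\Big|\le\tfrac18.
\end{equation}

\subsection{The coefficients}
Put $\delta_k=2^{-k}/(12q_k^2)$. Let $i(k)=1$ for odd $k$ and $i(k)=2$ for even $k$. Let $\ell_k$ be a smooth probability density with compact support in the interior of $I_k^-$. Choose $\mu_k>0$, successively, so small that
\begin{equation}\label{mu}
\frac{\mu_k}{\delta_{k+1}}\|\ell_k-\ell_{k+1}\|_{C^k([0,1])}\le2^{-k},\qquad
\mu_k\le\frac{2^{-k}\mu_{k-1}}{32q_{k+1}^2},
\end{equation}
where $\mu_0=1$. Then the functions
\begin{equation}\label{c}
c_i=\sum_{k:\,i(k)=i}\frac{\mu_k}{\delta_{k+1}}(\ell_k-\ell_{k+1}),\qquad i=1,2,
\end{equation}
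are smooth on $[0,1]$ and vanish on every $I_k^+$. We write $c=(c_1,c_2)$.

For $\alpha\in\BA$, $w\in\R$ and $\rho=(\rho_1,\rho_2)\in\R^2$ set $A_\alpha(0,w,\rho)=0$ and
\begin{equation}\label{A}
A_\alpha(t,w,\rho)=\delta_k\,\theta_k(t)\,H_{k,\alpha_k}\big(t,w,\rho_{i(k)}/\mu_k\big),\qquad t\in I_k.
\end{equation}
This function is smooth for $t>0$ and vanishes for $t\in I_k^-$. Its restriction to $I_k\times\R^3$ belongs to $C_b^\infty$ and depends on $\alpha$ only through $\alpha_k$.

Next we choose a smooth function $\tau$ on $[0,1]$ such that $\tau(0)=0$, $\tau>0$ on $(0,1]$, $\tau=1$ near $t=1$, and
\begin{equation}\label{tau}
\|\tau\|_{C^k(I_k)}+\|\tau A_\alpha\|_{C^k(I_k\times\R^3)}\le2^{-k},\qquad k\ge3,\ \alpha\in\BA.
\end{equation}
To obtain it, take smooth functions $\varpi_k\ge0$ that are positive on $I_k$ and vanish outside $I_k$ and its neighbouring intervals, with $\varpi_1=1$ and $\varpi_2=0$ near $t=1$. Put $\tau=\varpi_1+\sum_{k\ge2}\gamma_k\varpi_k$ with $\gamma_k>0$ small enough. By \eqref{tau}, all derivatives of $\tau A_\alpha$ tend uniformly to zero as $t\downarrow0$. Hence $\tau A_\alpha\in C_b^\infty([0,1]\times\R^3)$. We set
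\[
B_\alpha=-\LL(\tau A_\alpha),\qquad c_3=\tau'.
\]
Note that $B_\alpha$ and $\LL B_\alpha$ vanish for $t\in I_k^-$, and that $c_1,c_2,c_3,A_\alpha,B_\alpha$ vanish near $t=1$.

Finally, let $\varphi\in C_b^\infty(\R)$ be odd and nondecreasing, with $\varphi(x)=x$ for $|x|\le1$ and $\varphi(x)\le\min(x,2)$ for $x\ge0$. For $x=(x^0,x^1,x^2,x^3)\in\R^4$ define $g$ and $f_\alpha=(f_\alpha^0,\dots,f_\alpha^3)$ by
\begin{equation}\label{data}
\begin{split}
g(x)&=(\varphi(x^3),0,0,0),\qquad f^0_\alpha=0,\\
f^i_\alpha(t,w,x)&=c_i''(t)\,\varphi(x^0/2),\qquad i=1,2,\\
f^3_\alpha(t,w,x)&=c_3''(t)\,\varphi(x^0/2)-\LL B_\alpha(t,w,x^1,x^2).
\end{split}
\end{equation}
All these functions belong to $C_b^\infty$.

\section{Reduction to a recursion}\label{sec4}

Throughout this section a basis and $\alpha\in\BA$ are fixed. For a real c\`adl\`ag process $U$ on $[0,1]$ put
\begin{equation}\label{RQ}
R_t=\int_0^tc(r)U_r\,dr,\qquad
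Q^\alpha_t(U)=\int_0^t\big(\tau'(r)U_r+B_\alpha(r,W_r,R_r)\big)\,dr.
\end{equation}
The $\R^2$-valued process $R=(R^1,R^2)$ is constant on each $I_k^+$, and $A_\alpha,B_\alpha$ vanish on each $I_k^-$. Therefore no derivative in $\rho$ appears when It\^o's formula is applied to these functions along $(t,W_t,R_t)$.

\begin{definition}
A solution of the scalar equation $(S_\alpha)$ is a c\`adl\`ag martingale $U$ on $[0,1]$ such that $U_1=\varphi(Q^\alpha_1(U))$.
\end{definition}

Every such martingale satisfies $|U|\le2$.

\begin{proposition}\label{prop:scalar}
If $(X,Y,M)$ solves \textnormal{BSDE}$(f_\alpha,g)$, then $U=Y^0$ solves $(S_\alpha)$.
\end{proposition}

\begin{proof}
Since $f^0_\alpha=0$, the process $U$ is a martingale with $U_1=\varphi(X^3_1)$. Hence $|U|\le2$ and $|X^0|\le2$, so that $\varphi(X^0/2)=X^0/2$. For $i=1,2,3$ set
\[
\hat Y^i_t=\tfrac12\big(c_i(t)U_t-c_i'(t)X^0_t\big).
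\]
Then $\hat Y_1^i=0$, and integration by parts gives
\begin{equation}\label{parts}
d\hat Y^i_t=-\tfrac12c_i''(t)X^0_t\,dt+\tfrac12c_i(t)\,dU_t,\qquad
\int_0^t\hat Y^i_r\,dr=\int_0^tc_i(r)U_r\,dr-\tfrac12c_i(t)X^0_t.
\end{equation}

For $i=1,2$, the first identity shows that $Y^i-\hat Y^i$ is a martingale. It vanishes at $t=1$, so $Y^i=\hat Y^i$. By the second identity, $(X^1,X^2)=R$ on every $I_k^+$. Consequently
\[
\LL B_\alpha(t,W_t,X^1_t,X^2_t)=\LL B_\alpha(t,W_t,R_t),\qquad t\in[0,1].
\]
It\^o's formula now shows that $Y^3_t-\hat Y^3_t-B_\alpha(t,W_t,R_t)$ is a martingale. It too vanishes at $t=1$, and hence identically. Integrating, and using \eqref{parts} with $c_3(1)=0$, we get $X^3_1=Q^\alpha_1(U)$.
\end{proof}

\begin{definition}\label{def:chain}
Let $\BG$ be a filtration, not necessarily right-continuous, and let $W$ be a $\BG$-Brownian motion. An \emph{$\alpha$-chain} for $(\BG,W)$ is a sequence $(\eta_k)_{k\ge1}$ such that $\eta_k$ is $\GG_{t_k}$-measurable, $|\eta_k|\le4q_k^2$, and
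\begin{equation}\label{chain}
\eta_k=-\int_{I_k}\theta_k'(t)H_{k,\alpha_k}(t,W_t,y_k)\,dt,\qquad
y_k=\sum_{j\ge0}\frac{\mu_{k+2j}}{\mu_k}\,\eta_{k+2j+1}.
\end{equation}
\end{definition}

The variable $y_k$ is $\GG_{t_{k+1}}$-measurable. By \eqref{mu} the series converges, and
\begin{equation}\label{ynear}
|y_k-\eta_{k+1}|\le\sum_{n\ge k+2}\frac{2^{-n}}{32q_{n+1}^2}\,4q_{n+1}^2\le\tfrac18.
\end{equation}

The next proposition is the central step. It applies to every solution, in any filtration.

\begin{proposition}\label{prop:rigid}
If $U$ solves $(S_\alpha)$, then $\eta_k=(U_{t_k}-U_{t_{k+1}})/\delta_k$ is an $\alpha$-chain for $(\BF,W)$.
\end{proposition}

\begin{proof}
We omit the index $\alpha$ from $A$, $B$ and $Q$.

\textbf{Step 1.} On $I_k$ we have $\LL A=\delta_k\theta_k'H_{k,\alpha_k}$, with the same arguments as in \eqref{A}. Hence $|A|\le2q_k^2\delta_k$ on $I_k$, and $\int_{I_k}|\LL A(t,W_t,R_t)|\,dt\le4q_k^2\delta_k$. Therefore
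\[
V_t=A(t,W_t,R_t)-\int_0^t\LL A(r,W_r,R_r)\,dr
\]
is a continuous process with $V_0=0$ and $|V|\le\sum_k6q_k^2\delta_k=\frac12$. On every $I_k$ we have $dV=\partial_wA\,dW$. By bounded convergence, $V$ is a martingale on $[0,1]$. It is constant on every $I_k^-$.

\textbf{Step 2.} We show that $\bar U=U-V$ is constant in time. Set
\[
D_t=Q_t(U)-\tau(t)U_t+\tau(t)A(t,W_t,R_t).
\]
Since $B=-\LL(\tau A)$, the drift terms cancel in It\^o's formula. As $D_0=0$, we obtain
\[
D_t=-\int_0^t\tau(r)\,d\bar U_r.
\]
Both $D$ and $\bar U$ are bounded martingales, so
\begin{equation}\label{energy}
E(D_1\bar U_1)=-E\int_0^1\tau(r)\,d[\bar U]_r.
\end{equation}
On the other hand, $D_1=Q_1-U_1=Q_1-\varphi(Q_1)$, where $Q_1=Q_1(U)$. If $D_1>0$, then $Q_1>1$, so $U_1=\varphi(Q_1)\ge1$ and $\bar U_1\ge\frac12$. In the same way, $D_1<0$ implies $\bar U_1\le-\frac12$. Thus $D_1\bar U_1\ge0$. Since $\tau>0$ on $(0,1]$, identity \eqref{energy} forces $\bar U\equiv\bar U_0$. Hence $U=U_0+V$.

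\textbf{Step 3.} By Step 2, $U=U_{t_{n+1}}$ on $I_n^-$ for every $n$. So \eqref{c} gives, for $t\in I_k^+$,
\[
R^{i(k)}_t=\sum_{j\ge0}\frac{\mu_{k+2j}}{\delta_{k+2j+1}}\big(U_{t_{k+2j+1}}-U_{t_{k+2j+2}}\big)
=\sum_{j\ge0}\mu_{k+2j}\,\eta_{k+2j+1}=\mu_ky_k.
\]
Since $A$ vanishes at both ends of $I_k$,
\[
\delta_k\eta_k=V_{t_k}-V_{t_{k+1}}=-\delta_k\int_{I_k}\theta_k'(t)H_{k,\alpha_k}(t,W_t,y_k)\,dt.
\]
This is \eqref{chain}, and it also gives $|\eta_k|\le4q_k^2$.
\end{proof}

\section{Separation of chains}\label{sec5}

Let $(\eta_k)$ be an $\alpha$-chain for $(\BG,W)$. Put
\[
N_k=\lfloor\eta_k+\tfrac12\rfloor,\qquad u_k=W_{t_k}/\lambda_k.
\]
With the objects of Section \ref{sec3} at level $k$, put $\varepsilon_k=\varepsilon(u_k)$, $z_k=z(u_k)$ and
\[
\Gamma_k=O_k\cap\{\chi(u_k)=1\}\cap\{\sigma_{\alpha_k,z_k}(y_k)\in\Z\}.
\]

\begin{lemma}\label{lem:step}
Let $k\ge1$, and let $\nu$ be an integer-valued $\GG_{t_{k+1}}$-measurable random variable. Then
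\begin{equation}\label{probs}
P(z_k=\nu)\le\frac2{q_k},\qquad P(\Gamma_k^c)\le\frac5{q_k},\qquad P(N_k=\nu)\le\frac7{q_k}.
\end{equation}
Moreover, on $\Gamma_k\cap\Gamma_{k+1}$ we have $|N_{k+1}|\le2q_{k+1}^2$ and
\begin{equation}\label{code}
N_k=\varepsilon_k\big(q_k(z_k+1)+p_{\alpha_k,N_{k+1}}(z_k)\big).
\end{equation}
\end{lemma}

\begin{proof}
By (C4), the conditional density of $u_k$ modulo $1$ given $\GG_{t_{k+1}}$ is at most $2$. This gives the first bound in \eqref{probs}, and also $P(\chi(u_k)\ne1)\le2/q_k$. Since $y_k$ is $\GG_{t_{k+1}}$-measurable, (C2) and the first bound give $P(\sigma_{\alpha_k,z_k}(y_k)\notin\Z)\le2/q_k$. As $P(O_k^c)\le1/q_k$, the second bound follows.

On $\Gamma_k$ the number $K_{k,\alpha_k}(u_k,y_k)$ is an integer, and by \eqref{kick} it is within $\frac18$ of $\eta_k$. Hence, on $\Gamma_k$,
\[
N_k=\varepsilon_k\big(q_k(z_k+1)+\sigma_{\alpha_k,z_k}(y_k)\big),\qquad|N_k|\le2q_k^2,\qquad|\eta_k-N_k|\le\tfrac18.
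\]
By (C3), $z_k$ is a function of $N_k$ on $\Gamma_k$. So the third bound follows from the first two. Finally, on $\Gamma_{k+1}$ inequality \eqref{ynear} gives $|y_k-N_{k+1}|\le\frac14$, and (C1) yields \eqref{code}.
\end{proof}

In the next proposition nothing is assumed about the joint law of the two Brownian motions.

\begin{proposition}\label{prop:sep}
Let $W$ and $W'$ be $\BG$-Brownian motions. Let $(\eta_k)$ be an $\alpha$-chain for $(\BG,W)$, and let $(\eta'_k)$ be an $\alpha'$-chain for $(\BG,W')$. Then, for every $n\ge1$,
\[
P(N_1\ne N_1')\ge P\big((\alpha_n,N_{n+1})\ne(\alpha'_n,N'_{n+1})\big)-\tfrac1{40}.
\]
\end{proposition}

\begin{proof}
Let $\Delta_k=\{(\alpha_k,N_{k+1})\ne(\alpha'_k,N'_{k+1})\}$. Consider the event
\[
\Delta_k\cap\{N_k=N_k'\}\cap\Gamma_k\cap\Gamma_{k+1}\cap\Gamma_k'\cap\Gamma_{k+1}'.
\]
On it, \eqref{code} and (C3) show that $z_k=z_k'$, and that the distinct polynomials $p_{\alpha_k,N_{k+1}}$ and $p_{\alpha_k',N'_{k+1}}$ agree at $z_k$. These polynomials are $\GG_{t_{k+1}}$-measurable and agree at no more than two points. By \eqref{probs}, the event has probability at most $4/q_k$. Therefore
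\[
P\big(\Delta_k\cap\{N_k=N_k'\}\big)\le\frac4{q_k}+\frac{10}{q_k}+\frac{10}{q_{k+1}}\le\frac{24}{q_k}.
\]
Thus $P(N_k\ne N_k')\ge P(\Delta_k)-24/q_k$. For $k\ge2$ we have $\{N_k\ne N_k'\}\subset\Delta_{k-1}$. Iterating from $k=n$ down to $k=1$, and using $\sum_k24/q_k\le24\cdot2^{-10}<\frac1{40}$, we obtain the claim.
\end{proof}

\begin{proposition}\label{prop:no}
\textnormal{(i)} On a separable basis, $(S_\alpha)$ has a solution for at most countably many $\alpha\in\BA$.

\textnormal{(ii)} On a basis with independent increments, $(S_\alpha)$ has no solution for any $\alpha\in\BA$.
\end{proposition}

\begin{proof}
(i) For every $\alpha$ for which $(S_\alpha)$ is solvable, choose an $\alpha$-chain by Proposition \ref{prop:rigid}. Let $N_1^\alpha$ be the corresponding bounded integer-valued variable $N_1$. If $\alpha\ne\alpha'$, apply Proposition \ref{prop:sep} with an $n$ such that $\alpha_n\ne\alpha_n'$. This gives
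\[
E|N_1^\alpha-N_1^{\alpha'}|^2\ge P(N_1^\alpha\ne N_1^{\alpha'})\ge\tfrac{39}{40}.
\]
In a separable Hilbert space such a family is countable.

(ii) Suppose that $(S_\alpha)$ has a solution, and let $(\eta_k)$ be the associated chain. Let $L$ generate $\BF$, and let $\BF^L$ be its completed natural filtration. Then $\FF_r\subset\FF^L_t$ for $r<t$. Since $W$ is continuous, it is adapted to $\BF^L$. By \eqref{chain}, $\eta_k$ is $\FF^L_{t_k}$-measurable. So $(\eta_k)$ is an $\alpha$-chain for $(\BF^L,W)$, and we may regard $W$ and $(\eta_k)$ as measurable functionals of $L$.

For $s>0$ let $\mathcal H_s=\sigma(L_0,\ L_t-L_s:t\ge s)$. These $\sigma$-fields increase as $s\downarrow0$, and together they generate $\sigma(L)$, because $L$ is right-continuous at $0$. Hence there exist $s>0$ and an integer-valued $\mathcal H_s$-measurable variable $\hat N$ with $P(N_1\ne\hat N)\le\frac1{10}$.

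On a product space let $\tilde L$ be an independent copy of $L$, and put
\[
L'_t=L_0+(\tilde L_{t\wedge s}-\tilde L_0)+(L_{t\vee s}-L_s).
\]
Then $L'$ has the law of $L$. Let $W'$, $\eta'_k$, $N_k'$, $\hat N'$ be the same functionals of $L'$ as $W$, $\eta_k$, $N_k$, $\hat N$ are of $L$. The processes $L$ and $L'$ have the same initial value and the same increments after $s$. So $\hat N'=\hat N$, and
\begin{equation}\label{close}
P(N_1\ne N_1')\le\tfrac15.
\end{equation}

Let $\BG$ be the completed natural filtration of $(L,L')$. For each $t$, the increments of $L$ after $t$ are independent of $\GG_t$, and so are those of $L'$. Thus, for each of the two processes, the conditional law given $\GG_t$ equals the conditional law given its own past. It follows that $W$ and $W'$ are $\BG$-Brownian motions, and Proposition \ref{prop:sep} applies.

Choose $n\ge1$ with $t_{n+1}\le s$. Then $N'_{n+1}$ is a function of $(L_0,\tilde L)$. In the filtration $(\FF^L_t\vee\sigma(\tilde L))_{t\ge0}$ the process $W$ is still a Brownian motion, and $N'_{n+1}$ is known at time $0$. Lemma \ref{lem:step}, applied in this filtration, gives
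\[
P(N_{n+1}=N'_{n+1})\le7/q_{n+1}<\tfrac1{40}.
\]
By Proposition \ref{prop:sep}, $P(N_1\ne N_1')\ge\frac{19}{20}$. This contradicts \eqref{close}.
\end{proof}

\section{Proof of the main result}\label{sec6}

It remains to show that solutions exist on some basis. We discretize the noise and pass to a weak limit, as in \cite{CDL}, but for all data simultaneously.

\begin{proposition}\label{prop:exist}
There is a basis on which \textnormal{BSDE}$(f,g)$ has a solution for every $l\ge1$ and all bounded continuous $f$ and $g$.
\end{proposition}

\begin{proof}
Index the data by $\gamma=(l,f,g)$, and let $\Theta^\gamma$ be given by \eqref{Theta}. Let $\mathcal K_\gamma\subset C([0,1];\R^l)$ be the compact convex set of paths that start at zero and have Lipschitz constant at most $\|f\|_\infty+\|g\|_\infty$.

\textbf{Step 1.} Let $W$ be a Brownian motion with natural filtration $\BF^W$. Round each increment $W_{j2^{-n}}-W_{(j-1)2^{-n}}$, $1\le j\le2^n$, to the nearest point of $4^{-n}\Z\cap[-1,1]$. Let $W^n_t$ be the sum of the rounded increments with $j\le2^nt$. Then $W^n\to W$ uniformly on $[0,1]$ in probability, and the natural filtration $\BF^n$ of $W^n$ consists of finite $\sigma$-fields.

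The $\FF^n_1$-measurable $\mathcal K_\gamma$-valued variables form a finite power of $\mathcal K_\gamma$. The map
\[
X\longmapsto\int_0^\cdot E\big(\Theta_r^\gamma(W^n,X)\,\big|\,\FF^n_r\big)\,dr
\]
sends this set continuously into itself. By Schauder's theorem it has a fixed point $X^{\gamma,n}$, which is $\BF^n$-adapted.

Let $t\in2^{-n}\Z\cap[0,1]$, and let $\Phi$ be bounded and $\FF^W_t$-measurable. Then $E(\Phi|\FF^n_1)=E(\Phi|\FF^n_t)$. Therefore, for $t'\in[t,1]$,
\begin{equation}\label{test}
E\Big[\Phi\Big(X^{\gamma,n}_{t'}-X^{\gamma,n}_t-\int_t^{t'}\Theta^\gamma_r(W^n,X^{\gamma,n})\,dr\Big)\Big]=0.
\end{equation}

\textbf{Step 2.} Fix a free ultrafilter on $\mathbb N$. For any finite set of indices, the laws of $(W,X^{\gamma_1,n},\dots,X^{\gamma_m,n})$ are tight, so they converge weakly along the ultrafilter. The limits are consistent. By Kolmogorov's theorem they define a probability measure on $C([0,\infty))\times\prod_\gamma\mathcal K_\gamma$. Denote the coordinates by $W$ and $X^\gamma$. Let $\BF^0$ be the filtration they generate, and let $\BF$ be its usual augmentation.

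We test against bounded continuous functions of finitely many coordinates stopped at time $t$. The independence of $W_{t+\cdot}-W_t$ from the past then passes to the limit. So $W$ is an $\BF^0$-Brownian motion, and by continuity of paths it is an $\BF$-Brownian motion. In the same way \eqref{test} gives
\[
E\Big(X^\gamma_{t'}-X^\gamma_t-\int_t^{t'}\Theta_r^\gamma(W,X^\gamma)\,dr\,\Big|\,\FF^0_t\Big)=0
\]
for dyadic $t\le t'$. Approximating $t$ from the right, we get this identity for all $t\le t'$, with $\FF_t$ in place of $\FF^0_t$.

Let $Y^\gamma$ be a c\`adl\`ag version of $E(\Theta^\gamma_t(W,X^\gamma)|\FF_t)$. Then $X^\gamma-\int_0^\cdot Y^\gamma_r\,dr$ is a continuous martingale of finite variation starting at zero. Hence it vanishes, and we have a solution.
\end{proof}

\begin{theorem}\label{thm:main}
The functions $g\in C_b^\infty(\R^4;\R^4)$ and $f_\alpha\in C_b^\infty([0,1]\times\R\times\R^4;\R^4)$, $\alpha\in\BA$, defined by \eqref{data} have the following properties.
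\begin{enumerate}
\item[(a)] There is a basis on which \textnormal{BSDE}$(f_\alpha,g)$ has a solution for every $\alpha$.
\item[(b)] On a separable basis, \textnormal{BSDE}$(f_\alpha,g)$ has a solution for at most countably many $\alpha$.
\item[(c)] On a basis with independent increments, \textnormal{BSDE}$(f_\alpha,g)$ has no solution for any $\alpha$. In particular, it has no solution in the filtration generated by $W$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is a special case of Proposition \ref{prop:exist}. By Proposition \ref{prop:scalar}, a solution of BSDE$(f_\alpha,g)$ yields a solution of $(S_\alpha)$ on the same basis. So (b) and (c) follow from Proposition \ref{prop:no}.
\end{proof}

\begin{remark}
Part (b) cannot be improved. Take countably many of the solutions from (a), and pass to the usual augmentation of the filtration generated by $W$ and their components $X$. Each $Y$ is the right derivative of its $X$ on $[0,1)$, and $Y_1=g(X_1)$, so $Y$ is adapted to this filtration. Thus any countable set of the equations is solvable on a common separable basis.
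\end{remark}

\section{Drivers depending on the martingale part}\label{sec7}

We now return to equation \eqref{llq}, with $l=1$, $\xi=0$ and a driver that does not depend on $y$. Fix $\kappa>0$ and put $T=1+\kappa$. On an arbitrary basis set
\[
e_r=\mathbf 1_{\{r>1\}}\sin(W_r-W_1),\qquad Z=\int_1^Te_r\,dr.
\]
The variable $Z$ is independent of $\FF_1$, with $|Z|\le\kappa$, $EZ=0$ and $EZ^2>0$. For $M\in\MM^2_0(0,T;\R)$ let $U(M)$ be the c\`adl\`ag martingale
\[
U_t(M)=\frac{E\big(Z(M_T-M_1)\,\big|\,\FF_t\big)}{EZ^2},\qquad t\in[0,1].
\]
Define the progressively measurable driver
\[
F_\alpha(r,M)=e_r\,\varphi\big(Q_1^\alpha(U(M))\big),\qquad r\in[0,T].
\]
We look for an adapted c\`adl\`ag process $Y$ and $M\in\MM_0^2(0,T;\R)$ such that
\begin{equation}\label{delay}
Y_t=\int_t^TF_\alpha(r,M)\,dr-\int_t^TdM_r,\qquad t\in[0,T].
\end{equation}

\begin{theorem}\label{thm:delay}
We have $|F_\alpha|\le2$, and there is $\lambda>0$ such that for all $t\in[0,T]$ and $M,M'\in\MM^2_0(0,T;\R)$,
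\begin{equation}\label{lag}
E\int_t^T|F_\alpha(r,M)-F_\alpha(r,M')|^2\,dr\le\lambda E\int_{(t-\kappa)^+}^Td[M-M']_r.
\end{equation}
Assertions \textnormal{(a)--(c)} of Theorem \ref{thm:main} hold with \eqref{delay} in place of \textnormal{BSDE}$(f_\alpha,g)$.
\end{theorem}

\begin{proof}
By \eqref{RQ}, $|Q_1^\alpha(U)-Q_1^\alpha(U')|\le C\int_0^1|U_r-U'_r|\,dr$ for a constant $C$. Moreover,
\[
E|U_r(M)-U_r(M')|^2\le\frac{\kappa^2}{(EZ^2)^2}\,E\int_1^Td[M-M']_s.
\]
Since $\varphi$ is Lipschitz and $(t-\kappa)^+\le1$, this proves \eqref{lag}.

By Propositions \ref{prop:scalar}, \ref{prop:no} and \ref{prop:exist}, it remains to check that \eqref{delay} and $(S_\alpha)$ are solvable on the same bases.

Let $(Y,M)$ solve \eqref{delay}. Put $\Xi=\varphi(Q_1^\alpha(U(M)))$, which is $\FF_1$-measurable. Then $M_T=Z\Xi-Y_0$. Conditioning on $\FF_0$ and on $\FF_1$ gives $Y_0=0$ and $M_1=0$. Hence $U_t(M)=E(Z^2\Xi|\FF_t)/EZ^2=E(\Xi|\FF_t)$, so $U(M)$ solves $(S_\alpha)$.

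Conversely, let $U$ solve $(S_\alpha)$. Put $M_t=E(ZU_1|\FF_t)$ and $Y_t=M_t-U_1\int_0^te_r\,dr$. Then $M=0$ on $[0,1]$, $U(M)=U$ and $F_\alpha(r,M)=e_rU_1$. So $(Y,M)$ solves \eqref{delay}.
\end{proof}

With $\kappa=0$, inequality \eqref{lag} is condition \eqref{tail}, under which a solution exists in every filtration \cite{KR}. Thus \eqref{tail} tolerates no delay, however short, even for bounded scalar drivers.

\section{Mean field games with common noise}\label{sec8}

Fix $\nu\ge0$ and a basis. The process $W$ is the common noise, and $\BF$ is the public information. On a product extension let $\beta$ be a five-dimensional Brownian motion independent of $\BF$, and let $\BG$ be the filtration generated by $\BF$ and $\beta$.

We write points of $\R^5$ as $(v,x)\in\R\times\R^4$. A control is a square integrable $\BG$-progressive process $a=(a^v,a^x)$. The state of the representative player is
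\[
S^a_t=\int_0^ta_r\,dr+\nu\beta_t+(W_t,0).
\]
For a probability measure $m$ on $\R^5$ with mean $(\bar v(m),\bar x(m))$, define the couplings
\[
\mathsf F_\alpha(t,(v,x),m)=-\big\langle x,f_\alpha(t,\bar v(m),\bar x(m))\big\rangle,\qquad
\mathsf G((v,x),m)=-\big\langle x,g(\bar x(m))\big\rangle.
\]
They are linear in the player's state, with coefficients that are $C_b^\infty$ functions of time and of the mean of the population. Let $m=(m_t)$ be an $\BF$-adapted flow of probability measures, continuous in the $1$-Wasserstein distance. The cost of a control is
\[
J(a;m)=E\Big[\int_0^1\Big(\tfrac12|a_t|^2+\mathsf F_\alpha(t,S^a_t,m_t)\Big)\,dt+\mathsf G(S_1^a,m_1)\Big].
\]

\begin{definition}
The flow $m$ is an \emph{equilibrium} on the given basis if there is a control $\hat a$ minimizing $J(\cdot\,;m)$ such that, for every $t$, $m_t$ is the conditional law of $S_t^{\hat a}$ given $\FF_1$. It is a \emph{strong} equilibrium if $\BF$ is generated by $W$.
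\end{definition}

\begin{theorem}\label{thm:mfg}
For every $\nu\ge0$ and $\alpha\in\BA$, the game with couplings $(\mathsf F_\alpha,\mathsf G)$ has an equilibrium on some basis. It has no strong equilibrium, and more generally no equilibrium on any basis with independent increments. On a separable basis, at most countably many of these games have an equilibrium.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}, it suffices to show that the game has an equilibrium on a given basis if and only if BSDE$(f_\alpha,g)$ has a solution on that basis.

Let $m$ be a flow as above. Put $w_t=\bar v(m_t)$ and $X_t=\bar x(m_t)$. Let $Y$ be a c\`adl\`ag version of $E(\Theta_t(w,X)|\FF_t)$, where $\Theta$ is given by \eqref{Theta} with data $(f_\alpha,g)$. Since $\beta$ is independent of $\FF_1$, we also have $Y_t=E(\Theta_t(w,X)|\GG_t)$, and the terms of $J$ that contain $\beta$ have mean zero. Fubini's theorem gives
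\[
J(a;m)=E\int_0^1\Big(\tfrac12|a_t|^2-\langle a^x_t,\Theta_t(w,X)\rangle\Big)\,dt
=E\int_0^1\Big(\tfrac12|a_t|^2-\langle a_t^x,Y_t\rangle\Big)\,dt.
\]
So the unique optimal control is $\hat a=(0,Y)$. It is $\BF$-adapted. Therefore the conditional law of $S^{\hat a}_t$ given $\FF_1$ is Gaussian, with mean $(W_t,\int_0^tY_r\,dr)$ and covariance $\nu^2tI$.

If $m$ is an equilibrium, it follows that $w=W$ and $X=\int_0^\cdot Y_r\,dr$. This gives a solution of BSDE$(f_\alpha,g)$. Conversely, given a solution, the Gaussian flow with mean $(W_t,X_t)$ and covariance $\nu^2tI$ is an equilibrium.
\end{proof}

\begin{remark}
The idiosyncratic noise in Theorem \ref{thm:mfg} is non-degenerate when $\nu>0$, while the common noise acts in one direction only. For couplings of the above form, a common noise acting in all directions would make the forward equation for the mean non-degenerate. Well-posedness would then follow from \cite{D}; compare \cite{FT}. We do not decide whether strong equilibria exist for general smooth couplings under a common noise of full rank, or for potential games.
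\end{remark}

\begin{thebibliography}{99}

\bibitem{A}
Antonelli, F.: Backward-forward stochastic differential equations. {\em Ann. Appl. Probab.} {\bf 3} (1993) 777--793.

\bibitem{BE}
Buckdahn, R., Engelbert, H.-J.: A backward stochastic differential equation without strong solution. {\em Theory Probab. Appl.} {\bf 50} (2006) 284--289.

\bibitem{CDLL}
Cardaliaguet, P., Delarue, F., Lasry, J.-M., Lions, P.-L.: The Master Equation and the Convergence Problem in Mean Field Games. {\em Ann. of Math. Stud.} {\bf 201}, Princeton Univ. Press (2019).

\bibitem{CD}
Carmona, R., Delarue, F.: Probabilistic Theory of Mean Field Games with Applications II. Springer, Cham (2018).

\bibitem{CDL}
Carmona, R., Delarue, F., Lacker, D.: Mean field games with common noise. {\em Ann. Probab.} {\bf 44} (2016) 3740--3803.

\bibitem{CL}
Ceillier, G., Leuridan, C.: Filtrations at the threshold of standardness. {\em Probab. Theory Related Fields} {\bf 158} (2014) 785--808.

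\bibitem{CN}
Cheridito, P., Nam, K.: BSE's, BSDE's and fixed point problems. {\em Ann. Probab.} {\bf 45} (2017) 3795--3828.

\bibitem{D}
Delarue, F.: On the existence and uniqueness of solutions to FBSDEs in a non-degenerate case. {\em Stochastic Process. Appl.} {\bf 99} (2002) 209--286.

\bibitem{DI}
Delong, \L., Imkeller, P.: Backward stochastic differential equations with time delayed generators---results and counterexamples. {\em Ann. Appl. Probab.} {\bf 20} (2010) 1512--1536.

\bibitem{ES99}
\'Emery, M., Schachermayer, W.: A remark on Tsirelson's stochastic differential equation. S\'eminaire de Probabilit\'es XXXIII, {\em Lecture Notes in Math.} {\bf 1709} (1999) 291--303.

\bibitem{ES01}
\'Emery, M., Schachermayer, W.: On Vershik's standardness criterion and Tsirelson's notion of cosiness. S\'eminaire de Probabilit\'es XXXV, {\em Lecture Notes in Math.} {\bf 1755} (2001) 265--305.

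\bibitem{FT}
Foguen Tchuendom, R.: Uniqueness for linear-quadratic mean field games with common noise. {\em Dyn. Games Appl.} {\bf 8} (2018) 199--210.

\bibitem{HP}
Hu, Y., Peng, S.: Solution of forward-backward stochastic differential equations. {\em Probab. Theory Related Fields} {\bf 103} (1995) 273--283.

\bibitem{KS}
Keisler, H.J., Sun, Y.: Why saturated probability spaces are necessary. {\em Adv. Math.} {\bf 221} (2009) 1584--1607.

\bibitem{KR}
Klimsiak, T., Rzymowski, M.: Nonlinear BSDEs in general filtration with drivers depending on the martingale part of a solution. arXiv preprint (2021).

\bibitem{LL}
Lasry, J.-M., Lions, P.-L.: Mean field games. {\em Jpn. J. Math.} {\bf 2} (2007) 229--260.

\bibitem{LLQ}
Liang, G., Lyons, T., Qian, Z.: Backward stochastic dynamics on a filtered probability space. {\em Ann. Probab.} {\bf 39} (2011) 1422--1448.

\bibitem{MPY}
Ma, J., Protter, P., Yong, J.: Solving forward-backward stochastic differential equations explicitly---a four step scheme. {\em Probab. Theory Related Fields} {\bf 98} (1994) 339--359.

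\bibitem{MWZZ}
Ma, J., Wu, Z., Zhang, D., Zhang, J.: On well-posedness of forward-backward SDEs---a unified approach. {\em Ann. Appl. Probab.} {\bf 25} (2015) 2168--2214.

\bibitem{T75}
Tsirelson, B.: An example of a stochastic differential equation having no strong solution. {\em Theory Probab. Appl.} {\bf 20} (1975) 416--418.

\bibitem{T97}
Tsirelson, B.: Triple points: from non-Brownian filtrations to harmonic measures. {\em Geom. Funct. Anal.} {\bf 7} (1997) 1096--1142.

\end{thebibliography}

\end{document}
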